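\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On flips and the relative mmp for fourfolds]{On flips and the relative Minimal Model Program for fourfolds with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Hacon and Witaszek on the Minimal Model Program over $\Q$-factorial fourfolds in positive and mixed characteristic $p>5$. The flips are obtained from results on threefolds by Serre vanishing and a weighted blow-up. The argument is the same in both characteristics, and it shows that neither standard coefficients nor log resolutions need to be assumed.
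\end{abstract}

\maketitle

\section{Introduction}

The minimal model program for threefolds is available when the residue characteristics exceed five, both over perfect fields (\cite{HX15}, \cite{Bir16}, \cite{BW17}, \cite{HNT20}) and in mixed characteristic (\cite{BMP23}). Hacon and Witaszek opened the four-dimensional case by running the program over a $\Q$-factorial fourfold \cite[Theorem 1.1]{HW23}. This paper gives a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{t-main}
Work over a perfect field of characteristic $p>5$, or over a DVR of characteristic $(0,p)$ with $p>5$ and perfect residue field. Let $\pi\colon Y\to X$ be a projective birational morphism of normal $\Q$-factorial four-dimensional varieties, and let $(Y,\Delta)$ be a dlt pair with $\Ex(\pi)\subset\lfloor\Delta\rfloor$. Then the $(K_Y+\Delta)$-mmp over $X$ can be run, and it ends with a minimal model for every choice of extremal rays.
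\end{theorem}

In \cite{HW23} it is also assumed that either $\Delta$ has standard coefficients or all pairs birational to $Y$ have log resolutions of a specified kind. The version with resolutions is the one used in recent work such as \cite{Wal26}. We do not revisit the second result of \cite{HW23}, on families over curves.

\subsection*{The idea of the proof of Theorem \ref{t-main}}
Each flipping ray of this program is negative on one exceptional divisor and positive on another (\cite[Lemma 3.1]{HW22}, see also \cite{Kol21}). The main point is therefore the next statement, which holds over the same base rings.

\begin{theorem}\label{t-flip}
Let $(Y,\Delta)$ be a four-dimensional $\Q$-factorial dlt pair and let $f\colon Y\to Z$ be a flipping contraction. If $\lfloor\Delta\rfloor$ has components $S$ and $A$ such that $-S$ and $A$ are $f$-ample, then the flip of $f$ exists.
\end{theorem}

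By Shokurov's reduction, it is enough to lift sections from $S$ to $Y$. Hacon and Witaszek start from the global $F$-regularity of the surface $S\cap A$ over $Z$, which is where standard coefficients are required. They invert $F$-adjunction twice and then lift Frobenius stable sections by a descending induction. Mixed characteristic needs a parallel theory (\cite{BMP23}, \cite{TY23}), and general coefficients need further minimal model programs on log resolutions.

We argue differently. Since $Y\setminus A$ is affine, every section on $S$ has a lift with poles along $A$. At a generic point of $S\cap A$, where $A=(x=0)$ and $S=(y=0)$, we call the largest ratio $j/i$ among the terms $y^ix^{-j}$ of a lift its \emph{slope}. Choose lifts of least slope for the generators of the section ring of $S$, and suppose that the largest of these slopes is $\lambda>0$. The lifts become regular on a chart of the weighted blow-up of $S\cap A$ with weight $\lambda$, so this chart has a flip. On the exceptional divisor, a lift restricts to a polynomial $\phi(z)$ in one variable. Since flips do not decrease discrepancies, a short computation shows that $\phi(0)$ is again a section. Lifting $\phi(0)$ lowers the slope, which is a contradiction.

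The rest of the proof also becomes shorter. The components of $\lfloor\Delta\rfloor$ are normal, so no descent along universal homeomorphisms is needed. Every flipping curve meets $S\cap A$, so termination involves only curves and surfaces.

\subsection*{Inputs and related work}
Apart from standard facts, we quote three things: the threefold mmp, Keel's theorem, and two local results on three-dimensional singularities from \cite{BK23} and \cite{MST22}. The last two serve only to bound a depth in Lemma \ref{l-depth}. The result of \cite{BK23}, which rests on \cite{ABL22}, is not needed in the original proof. Frobenius and perfectoid methods enter only through these quoted theorems.

Proposition \ref{p-lift} is the analogue of the extension theorem in \cite[Section 3]{HW23}. A remark of Xu in that section explains the extension by discrepancies once the flip is known to exist, and our use of an auxiliary flip builds on this observation. The treatment of cones and contractions follows \cite[Section 4]{HW23}, and termination is the easy part of Shokurov's special termination \cite{Fuj07}. Improving an optimal degeneration is reminiscent of Langton's method \cite{Lan75}. Monomial valuations with varying weights are used for finite generation in characteristic zero in \cite{LXZ22}.

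\section{Preliminaries}

We fix a base ring as in Theorem \ref{t-main}. A \emph{variety} is an integral separated scheme of finite type over it, and dimensions are absolute. Closed points of varieties have perfect residue fields. We use the terminology of \cite{KM98} and \cite{Kol13}. Boundaries are $\Q$-divisors, and $a_P(W,\Delta)$ is the log discrepancy of a divisor $P$ over $W$. Singularities are defined using all such $P$, without reference to a resolution. In particular, a pair is dlt if it is simple normal crossing at the generic point of each non-klt centre. We call these centres its \emph{strata}.

Let $V$ be a reduced divisor on a normal variety $W$, with normalisation $\nu\colon V^\nu\to V$. For a $\Q$-Cartier Weil divisor $D$ on $W$ we put
\[
\OO_{V^\nu}(D):=\OO_{V^\nu}(\lfloor D|_{V^\nu}\rfloor),
\]
where $D$ is first moved in its linear equivalence class, and we write $H^0(V^\nu,D)$ for the sections of this sheaf. We recall three standard facts on adjunction. They are checked at codimension two points of $W$ or of its blow-ups, so they use only the theory of excellent surfaces.
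\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $(W,V+B)$ is lc, then so is $(V^\nu,\Diff(B))$, and each non-klt centre of the latter maps onto a non-klt centre of the former (see \cite[Lemma 4.8]{Kol13} and its proof).
\item\label{A2} If moreover the coefficients of $B$ lie in a DCC set $I$, then those of $\Diff(B)$ lie in a DCC set depending only on $I$ (see \cite[3.45]{Kol13}).
\item\label{A3} If $(W,V)$ is plt, then $V$ is regular in codimension one, $\{D|_{V^\nu}\}\le\Diff(0)$, and the injection $\OO_W(D)/\OO_W(D-V)\to\nu_*\OO_{V^\nu}(D)$ is bijective in codimension one on $V$ (see \cite[Lemma 5]{BK23} and its proof).
\end{enumerate}

A \emph{flipping contraction} of a $\Q$-factorial pair $(Y,\Delta)$ is a small projective birational morphism $f\colon Y\to Z$ to a normal variety, not an isomorphism, such that $-(K_Y+\Delta)$ is $f$-ample and every divisor is $\Q$-linearly equivalent over $Z$ to a multiple of $K_Y+\Delta$. We also recall two facts about a small projective birational morphism $U\to Z$ of normal varieties with $Z$ affine.
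\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Shokurov) Let $S\subset U$ be an anti-ample prime divisor. The kernel of the restriction of $\bigoplus_{n\ge0}H^0(U,nS)$ to $S$ is generated by $1\in H^0(U,S)$. So if the image is finitely generated, then the whole algebra is. Its Proj is then a small modification $U^+\to Z$ on which the transform of $S$ is ample \cite[Lemma 6.2]{KM98}.
\item\label{F2} Let $U^+\to Z$ be another small modification, and let $q,q^+$ be the projections from the normalised graph of $U\dashrightarrow U^+$. If $-D$ and the transform $D^+$ are nef, then $q^*D-(q^+)^*D^+\ge0$ by the negativity lemma. If both are ample, the support of this difference is the preimage of the flipping locus, which is also the preimage of the flipped locus \cite[Lemmas 3.38 and 3.39]{KM98}.
\end{enumerate}
The inequality in \ref{F2} can be restricted to any subvariety not contained in the flipping locus. Hence a flip does not decrease the log discrepancies of a pair obtained by adjunction to such a subvariety, and it strictly increases those of the divisors centred in the flipping or flipped locus.

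\subsection{Results in dimension three and normality}

\begin{theorem}\label{t-three}
Let $(V,\Theta)$ be a klt pair of dimension at most three, projective over a variety $X$. The following hold relative to $X$.
\begin{enumerate}
\item For every ample $\Q$-divisor $H$, the cone $\NE(V/X)$ is generated by its $(K_V+\Theta+H)$-nonnegative part and finitely many curves.
\item A nef $\Q$-Cartier $\Q$-divisor $L$ with $L-(K_V+\Theta)$ ample is semiample.
\item If $V$ is birational to its image in $X$, then the log canonical algebra of $(V,\Theta)$ is finitely generated.
\item If $G$ is a $\Q$-Cartier $\Q$-divisor with $\{G\}\le\Theta$, then $\OO_V(\lfloor G\rfloor)$ is Cohen--Macaulay at every closed point of residue characteristic $p$.
\end{enumerate}
\end{theorem}

\noindent For (1)--(3) one may pass to a finite affine cover of $X$ and, if necessary, to a small $\Q$-factorialisation of $V$. Then see \cite[Theorems 1.1, 1.3 and 1.4]{HNT20} and \cite[Theorems G, H and I]{BMP23}, as well as \cite{KM98} in characteristic zero and \cite{Tan18} for surfaces. Part (4) is \cite[Theorems 3 and 19]{BK23}.

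\begin{theorem}[{\cite[Theorem G and Section 2]{MST22}}]\label{t-local}
Let $(W,V)$ be a plt pair with $V$ prime and $\Q$-Cartier. Let $w\in V$ have codimension three in $W$ and residue characteristic $p$. Then $R=\widehat\OO_{W,w}$ is BCM-regular. In particular (see \cite[Section 6]{MS21}), $R$ is a direct summand of a big Cohen--Macaulay algebra over its absolute integral closure.
\end{theorem}

These results pass to dimension four by a local Lefschetz argument in the style of \cite{SGA2}. A related normality statement for special fibres appears in \cite[Section 6]{HW23}.

\begin{lemma}\label{l-depth}
Let $(W,V)$ be a plt pair of dimension at most four with $V$ reduced and $\Q$-Cartier. Then $V$ is normal, and for every $\Q$-Cartier Weil divisor $D$ there is an exact sequence
\[
0\to\OO_W(D-V)\to\OO_W(D)\to\OO_V(D)\to0.
\]
\end{lemma}

\begin{proof}
We show that all the sheaves $\OO_W(D)$ have depth at least three at each point $w\in V$ of codimension at least three in $W$. Then $\OO_W(D)/\OO_W(D-V)$ is $S_2$, so it equals $\nu_*\OO_{V^\nu}(D)$ by \ref{A3}, and $D=0$ gives normality. By \cite[Corollary 5.25]{KM98} we may assume that $w$ has residue characteristic $p$.

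Let $w$ have codimension three. The punctured spectrum of $V$ at $w$ is regular by \ref{A3} and connected by \cite[XIII, 2.1]{SGA2}, so $V$ is prime near $w$. Let $\psi\colon\mathcal B\to R$ be the retraction given by Theorem \ref{t-local}. Identify the completion of $\OO_W(D)_w$ with a divisorial ideal $I\subset R$, and write $I^{(m)}=(t)$. Then $I\subset t^{1/m}\mathcal B$. Also $\psi(t^{1/m}\mathcal B)\subset I$, because at each height one prime of $R$ the element $t^{1/m}$ is a unit multiple of a generator of $I$. So $I$ is a summand of $t^{1/m}\mathcal B\cong\mathcal B$ and has depth three.

Let $w$ have codimension four, and let $W^\circ$ be the punctured spectrum of $W$ at $w$. The lemma is now known on $W^\circ$. By \ref{A1}, \ref{A3} and Theorem \ref{t-three}(4), we have $H^1(W^\circ,\OO_V(D))=0$. Thus $H^1(W^\circ,D-V)\to H^1(W^\circ,D)$ is surjective for every $D$. It follows that a local equation of a multiple of $V$ acts surjectively on $H^1(W^\circ,D)=H^2_w(\OO_W(D))$. This module is finitely generated, since $\OO_W(D)$ is $S_2$ \cite[VIII, 2.3]{SGA2}. So it vanishes by Nakayama's lemma.
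\end{proof}

For contractions we use Keel's theorem. For a relatively nef $L$, let $\mathbb E(L)$ be the reduced union of the subvarieties on which $L$ is not relatively big.

\begin{theorem}[{\cite{Kee99}, \cite[Theorem 1.2]{Wit22}}]\label{t-keel}
Let $Y\to X$ be a projective morphism of varieties. A relatively nef line bundle $L$ is relatively semiample if its restrictions to $\mathbb E(L)$ and to the characteristic zero fibre $Y_\Q$ are.
\end{theorem}

\subsection{Special termination in codimension two}
The following argument is Shokurov's (see \cite{Fuj07}).

\begin{proposition}\label{p-term}
Let $(Y_n,\Delta_n)\dashrightarrow(Y_{n+1},\Delta_{n+1})$, $n\ge0$, be flips over $X$ of $\Q$-factorial dlt fourfolds projective over $X$. For $n\gg0$, the flipping locus is disjoint from all strata of codimension at least two.
\end{proposition}

\begin{proof}
We may discard finitely many flips at any stage. By \ref{F2}, the strata of $Y_{n+1}$ are the transforms of those strata of $Y_n$ which are not contained in the flipping locus. So we may assume that no stratum is ever contained in it. This settles the strata of dimension zero. Let $V$ be a stratum of dimension one or two. By induction, all the flips are isomorphisms near the smaller strata.

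Let $(V_n,\Theta_n)$ be the pair obtained by repeated adjunction on the normalisation of the transform of $V$ in $Y_n$. By \ref{A1} it is klt outside the preimages of the smaller strata. By \ref{A2} its coefficients lie in a DCC set independent of $n$.

Suppose that a prime divisor $P\subset V_{n+1}$ maps into the flipped locus. Then
\[
a_P(V_0,\Theta_0)\le a_P(V_n,\Theta_n)<a_P(V_{n+1},\Theta_{n+1})\le1,
\]
and the centre of $P$ on $V_0$ meets the klt locus. There are only finitely many such $P$. Each of them occurs for only finitely many $n$, since its coefficient drops every time. So we may assume that there are none.

As $\dim V\le2$, the flipped contraction is now finite on $V_{n+1}$, and so $V_n\dashrightarrow V_{n+1}$ is a morphism. The Picard number over $X$ cannot drop forever, so for $n\gg0$ it is an isomorphism. Then $\Theta_n=\Theta_{n+1}$, since these divisors agree outside the flipped locus. No log discrepancy changes, so by \ref{F2} the flipping locus misses the transform of $V$.
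\end{proof}

\section{Lifting sections}\label{s-lift}

In this section $(Y,\Delta)$ is a $\Q$-factorial dlt pair of dimension at most four, where $\Delta=S+A+B$ with $S,A$ prime and $\lfloor B\rfloor=0$, and $f\colon Y\to Z$ is a flipping contraction with $Z$ affine. We assume that $A$ and $-S$ are ample, and that $K_Y$, $S$ and $B$ are $\Q$-linearly equivalent to multiples of $A$. Thus
\[
S\sim_\Q-cA,\qquad K_Y+\Delta\sim_\Q-\kappa A,\qquad c,\kappa>0.
\]
Lemma \ref{l-depth} applies to both $S$ and $A$. The set $T=S\cap A$ is non-empty, as it meets every flipping curve. Consider the monoid
\[
\Gamma=\{iS+jA\mid i,j\in\Z,\ j\le ci\}
\]
of anti-nef divisors supported on $S+A$.

\begin{proposition}\label{p-lift}
The restriction $H^0(Y,D)\to H^0(S,D)$ is surjective for every $D\in\Gamma$.
\end{proposition}

The pair $(S,\Diff(B))$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $-(\kappa+1)A|_S$. A graded domain is finitely generated as soon as one of its Veronese subrings is. So by Theorem \ref{t-three}(3),
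\begin{equation}\label{e-fg}
\text{the section ring of any negative multiple of $A|_S$ is finitely generated over $\OO_Z$.}
\end{equation}
The same is true of
\[
N=\bigoplus_{D\in\Gamma}H^0(S,D).
\]
Indeed, a multiple of $S+cA$ is principal, so a Veronese subring of $N$ is a Laurent polynomial ring over a ring as in \eqref{e-fg}.

\subsection{Slopes}
Let $D\in\Gamma$ and $s\in H^0(S,D)$. A \emph{lift} of $s$ is a section $g\in H^0(Y\setminus A,D)$ which restricts to $s$ on $S\setminus T$. Lifts exist because $Y\setminus A$ is affine.

Below, $\eta$ runs over the generic points of $T$. Since the pair is dlt, $B$ misses $\eta$, and $\OO_{Y,\eta}$ is regular with parameters $x$ and $y$ defining $A$ and $S$ respectively. Choose a generator $\xi$ of $\OO_Y(D)_\eta$ and expand
\begin{equation}\label{e-expand}
g/\xi=\sum c_{ij}\,y^ix^{-j}\in\widehat\OO_{Y,\eta}[x^{-1}],
\end{equation}
where $i\ge0$, $j$ is bounded above, and each $c_{ij}$ is zero or a unit. A non-zero term with $j>0$ has $i>0$, because $s$ is regular at $\eta$. The \emph{slope} of $g$ is the largest ratio $j/i$ among such terms, for all $\eta$. If there are none, that is, if $g\in H^0(Y,D)$, then the slope is zero.

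For positive integers $\alpha,\beta$, the slope is at most $\beta/\alpha$ exactly when $v(g/\xi)\ge0$ at every $\eta$, where $v$ is the monomial valuation with $v(x)=\alpha$ and $v(y)=\beta$. So the slope does not depend on the expansion, and the slope of a sum or product of two lifts is at most the larger of their slopes.

\begin{lemma}\label{l-min}
Every $s\in H^0(S,D)$ has a lift of least slope.
\end{lemma}

\begin{proof}
The divisors $A$ and $-S$ are ample and proportional. By Serre vanishing there is $n\ge1$ such that $H^1(Y,D+jA-iS)=0$ for all $j\ge0$ and $i\ge n$. It suffices to replace any lift $g$, without raising its slope, by a lift whose slope lies in $\frac1{n!}\Z$.

Suppose that $g$ has a pole of order $j>0$ along $A$. Its leading part is a section $\bar g\in H^0(A,D+jA)$. Let $i$ be the least order of vanishing of $\bar g$ at the points $\eta$. Then $\bar g\in H^0(A,D+jA-iS)$, and the term $y^ix^{-j}$ occurs in \eqref{e-expand} for some $\eta$.

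If $i<n$, the slope is attained by a term whose exponent of $y$ is at most $i$, and we are done. If $i\ge n$, then $\bar g$ extends to some $g'\in H^0(Y,D+jA-iS)$. This is a lift of $0$ of slope at most $j/i$. So $g-g'$ is a lift of $s$ with a smaller pole and no larger slope, and we conclude by induction on $j$.
\end{proof}

\subsection{The weighted blow-up}\label{ss-blowup}
Let $\alpha,\beta$ be coprime positive integers, and choose $m>0$ with $mS$ and $mA$ Cartier. Let $\mu\colon Y'\to Y$ be the normalised blow-up of the ideal $\OO_Y(-m\alpha S)+\OO_Y(-m\beta A)$, and let $E$ be its reduced exceptional divisor. The fibres of $\mu$ have dimension at most one, so every component of $E$ dominates a component of $T$. Over $\eta$, the morphism $\mu$ is the weighted blow-up extracting $v$, and the fibre of $E$ is $\PP^1_{k(\eta)}$ with coordinate $z=y^\alpha/x^\beta$. Writing $S',A',B'$ for the strict transforms and $\Delta'=S'+E+A'+B'$, we have
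\[
\mu^*A=A'+\alpha E,\qquad \mu^*S=S'+\beta E,\qquad K_{Y'}+\Delta'=\mu^*(K_Y+\Delta).
\]
The blown-up ideal becomes $\OO_{Y'}(-m\alpha\beta E)$, so $S'\cap A'=\emptyset$. As $A'$ is $\mu$-ample, $S'\to S$ is finite, and hence an isomorphism.

A divisor of log discrepancy zero for $(Y',\Delta')$ which is exceptional over $Y'$ is monomial in $x,y$ at some $\eta$. Its centre lies in $E\cap S'$ or in $E\cap A'$. So $(Y',S')$ and $(Y',E)$ are plt, and $E$ is normal. Write $K_E+\Delta_E=(K_{Y'}+\Delta')|_E$.

\begin{lemma}\label{l-gauss}
Let $P$ be a divisor over the component of $E$ with function field $k(\eta)(z)$. Suppose that $\ord_P$ is non-trivial on $k(\eta)$ and that $a_P(E,\Delta_E)\le1$. Then
\[
\ord_P\phi(0)\ge\ord_P\phi\qquad\text{for all }\phi\in k(\eta)[z].
\]
\end{lemma}

\begin{proof}
The restriction of $\ord_P$ to $k(\eta)$ is a multiple of a divisorial valuation (Zariski; see \cite[Lemma 2.45]{KM98}). Let $O$ be its valuation ring, $u$ a uniformiser, and $F$ the closed fibre of $\PP^1_O$. The divisor $K_E+\Delta_E$ is pulled back from $T$, and $\Delta_E=\{0\}+\{\infty\}$ over $\eta$. So over $\Spec O$ the pair $(E,\Delta_E)$ is crepant birational to
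\[
(\PP^1_O,\{0\}+\{\infty\}+\theta F),\qquad\theta=1-a_F(E,\Delta_E).
\]
No stratum of $(Y,\Delta)$ is strictly contained in a component of $T$, so $\theta<1$ by \ref{A1}. Since $P$ is centred in $F$,
\[
a_P(\PP^1_O,\{0\}+\{\infty\}+F)<a_P(E,\Delta_E)\le1.
\]
The left side is a nonnegative integer, so it is zero. Therefore $P$ is $F$, or is monomial in $(u,z)$ or in $(u,z^{-1})$. In each case the order of a polynomial in $z$ is the least of the orders of its terms.
\end{proof}

\subsection{Proof of Proposition \ref{p-lift}}
Choose finitely many homogeneous generators of $N$ and a lift of least slope for each. Let $\lambda$ be the largest of these slopes. Then every homogeneous element of $N$ has a lift of slope at most $\lambda$, so we must show that $\lambda=0$. Suppose that $\lambda=\beta/\alpha>0$ in lowest terms. We will get a contradiction by finding a lift of slope less than $\lambda$ for every homogeneous element.

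Take the blow-up of Section \ref{ss-blowup} and put $U=Y'\setminus A'$. From now on we restrict all divisors to $U$, so that $\mu^*A=\alpha E$. The lifts of slope at most $\lambda$ of elements of $H^0(S,D)$ are exactly the elements of $H^0(U,\mu^*D)$.

\medskip
\noindent\emph{Step 1: $U$ has a flip.}
The divisor $A'$ is semiample, because $\beta A'=\mu^*(\beta A-\alpha S)+\alpha S'$ with $\beta A-\alpha S$ ample and $A'\cap S'=\emptyset$. Hence $f'\colon U\to Z'=\Spec H^0(U,\OO_U)$ is a projective birational morphism of varieties. A curve contracted by $f'$ misses $A'$, so $\mu$ maps it onto a flipping curve. On $U$ we have
\[
S'\sim_\Q-(c\alpha+\beta)E,\qquad K_U+\Delta'\sim_\Q-\kappa\alpha E.
\]
Thus $E$ is $f'$-ample, while $S'$ and $K_U+\Delta'$ are $f'$-anti-ample. In particular $\Ex(f')\subset S'\cap\mu^{-1}(\Ex(f))$, and $f'$ is small.

Let $\Gamma'$ be the monoid of divisors $D'=\mu^*D-eE$ with $D\in\Gamma$ and $e\in\Z_{\ge0}$. It contains $S'$. Given such a $D'$, put $D_1=D-\lceil e/\alpha\rceil A\in\Gamma$. Then $\mu^*D_1\le D'$. Moreover $H^0(S',D')=H^0(S,D_1)$, because $E|_{S'}=\frac1\alpha T$ and $D$ is Cartier at each $\eta$. By the choice of $\lambda$,
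\begin{equation}\label{e-onto}
H^0(U,D')\to H^0(S',D')\quad\text{is surjective for all }D'\in\Gamma'.
\end{equation}
By \eqref{e-fg}, \eqref{e-onto} and \ref{F1}, the $(K_U+\Delta')$-flip $U^+\to Z'$ exists.

Let $S^+$ and $E^+$ be the transforms of $S'$ and $E$. For other divisors we use the same symbol on $U$ and on $U^+$. The divisors $K_U$, $E$ and all $D'\in\Gamma'$ are $\Q$-linearly equivalent to multiples of $S'$, so they remain $\Q$-Cartier on $U^+$. By \ref{F2}, no non-klt centre of $(U^+,\Delta')$ lies in the flipped locus. So $(U^+,S^+)$ and $(U^+,E^+)$ are plt, and Lemma \ref{l-depth} applies to both.

\medskip
\noindent\emph{Step 2: $H^1(U^+,D')=0$ for all $D'\in\Gamma'$.}
We have $H^0(U^+,D')=H^0(U,D')$. Since $D'$ is $\Q$-linearly equivalent to a nonnegative multiple of $S'$, \ref{F2} gives $H^0(S^+,D')\subset H^0(S',D')$. So $H^0(U^+,D')\to H^0(S^+,D')$ is surjective by \eqref{e-onto}, which means that $H^1(U^+,D'-S^+)\to H^1(U^+,D')$ is injective. Applying this to $D'+S'$, $D'+2S',\dots$, we embed $H^1(U^+,D')$ in $H^1(U^+,D'+nS^+)$ for every $n\ge0$. The latter is zero for $n\gg0$ by Serre vanishing.

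\medskip
\noindent\emph{Step 3: lowering the slope.}
Let $s\in H^0(S,D)$ with $D\in\Gamma$, and let $g\in H^0(U,\mu^*D)$ be a lift. In the notation of \eqref{e-expand}, the restriction of $g$ to the component of $E^+$ corresponding to $\eta$ is $\phi\,\xi$, where
\[
\phi(z)=\sum_{l\ge0}\bar c_{\alpha l,\beta l}\,z^l\in k(\eta)[z]
\]
and the bar denotes the residue class. The value of $s$ at $\eta$ is $\phi(0)\xi$. The slope of $g$ is less than $\lambda$ exactly when $\phi$ is constant for every $\eta$.

We claim that the constant terms $\phi(0)\xi$ also form a regular section of $\OO_{E^+}(\mu^*D)$. As $E^+$ is normal, we may check this at each prime divisor $P\subset E^+$. If $\ord_P$ is non-trivial on $k(\eta)$, then \ref{F2} and the effectivity of the different $\Delta_{E^+}$ give
\[
a_P(E,\Delta_E)\le a_P(E^+,\Delta_{E^+})\le1.
\]
So $\ord_P\phi(0)\ge\ord_P\phi$ by Lemma \ref{l-gauss}, and $\phi(0)\xi$ is regular at $P$ because $\phi\,\xi$ is. Otherwise $P$ is a closed point of $\PP^1_{k(\eta)}$. At $0$ and $\infty$ the same inequality is obvious. The remaining points lie in $U\setminus S'$, where the flip is an isomorphism, and $\xi$ is a local generator at them. This proves the claim.

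By Step 2 applied to $\mu^*D-E$, this section extends to an element $g_1$ of $H^0(U^+,\mu^*D)=H^0(U,\mu^*D)$. The difference $s-g_1|_{S'}$ vanishes at every $\eta$, so it lies in $H^0(S,D-A)$. By \eqref{e-onto} it extends to some $g_2\in H^0(U,\mu^*D-\alpha E)$. Then $g_1+g_2$ is a lift of $s$ whose restriction to $E$ is $\phi(0)\xi$ for every $\eta$. Its slope is less than $\lambda$, as required.\qed

\section{The Minimal Model Program over a $\Q$-factorial fourfold}

\subsection{Existence of flips}

\begin{proof}[Proof of Theorem \ref{t-flip}]
After multiplying $\Delta-S-A$ by $1-\epsilon$ for a small rational $\epsilon>0$, we may assume that $\lfloor\Delta\rfloor=S+A$. This does not change the flip. The question is local on $Z$, so we may shrink $Z$ around a point of $f(\Ex(f))$ and assume that we are in the setting of Section \ref{s-lift}. By Proposition \ref{p-lift}, the algebra $\bigoplus_{n\ge0}H^0(Y,nS)$ restricts onto $\bigoplus_{n\ge0}H^0(S,nS)$, which is finitely generated by \eqref{e-fg}. Since $K_Y+\Delta\sim_\Q(\kappa/c)S$, the modification given by \ref{F1} is the flip.
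\end{proof}

\subsection{Proof of Theorem \ref{t-main}}
All positivity notions below are relative to $X$. Let $S_1,\dots,S_r$ be the $\pi$-exceptional prime divisors. As $X$ is $\Q$-factorial, every divisor on $Y$ is $\Q$-linearly equivalent over $X$ to a combination of the $S_i$. By the negativity lemma, there is therefore an effective exceptional divisor $G$ with $-G$ ample. In particular, every contracted curve lies in some $S_i$.

\medskip
\noindent\emph{The cone theorem.}
For $0<\epsilon<1$ put $\Delta_i=S_i+(1-\epsilon)(\Delta-S_i)$. The pair $(Y,\Delta_i)$ is plt. So $S_i$ is normal by Lemma \ref{l-depth}, and adjunction gives a klt pair on $S_i$. Given an ample $\Q$-divisor $H$, take $\epsilon$ so small that each $H+\Delta-\Delta_i$ is ample. The cone $\NE(Y/X)$ is the sum of the images of the cones $\NE(S_i/X)$. By Theorem \ref{t-three}(1), it is generated by its $(K_Y+\Delta+H)$-nonnegative part and finitely many curves.

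As usual, it follows that either $K_Y+\Delta$ is nef or it is negative on some extremal ray. Each such ray $\Sigma$ equals $L^\perp\cap\NE(Y/X)$ for a nef $\Q$-divisor $L$. Moreover, if $D\cdot\Sigma=0$, then $D+mL$ is another such supporting divisor for $m\gg0$.

\medskip
\noindent\emph{Contractions.}
Fix $\Sigma$ and $L$. Since $G\cdot\Sigma<0$, some $S=S_i$ satisfies $S\cdot\Sigma<0$. For small $\epsilon$ and $m\gg0$, both $mL-S$ and $mL-(K_Y+\Delta_i)$ are ample by Kleiman's criterion. The first gives $\mathbb E(L)\subset S$. The second shows that $L|_S$ is semiample by Theorem \ref{t-three}(2), and that $L|_{Y_\Q}$ is semiample by the base point free theorem in characteristic zero. By Theorem \ref{t-keel}, $L$ is semiample and defines the contraction $f\colon Y\to Z$ of $\Sigma$. The same argument for $D+mL$ shows that every $D$ with $D\cdot\Sigma=0$ is $\Q$-linearly trivial over $Z$.

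\medskip
\noindent\emph{Flips.}
Suppose that $f$ is small. Write $L\sim_{\Q,X}-\sum l_jS_j$, where $l_j\ge0$ by the negativity lemma. The divisor $\sum l_jf_*S_j$ is anti-ample, so its support contains the exceptional locus of $Z\to X$. That locus contains the divisor $f(S)$, and hence $l_i>0$. From $L\cdot\Sigma=0$ and $S\cdot\Sigma<0$ we get some $A=S_j$ with $A\cdot\Sigma>0$. The flip now exists by Theorem \ref{t-flip}.

A divisorial contraction or a flip produces a $\Q$-factorial dlt pair by the usual arguments \cite[Section 3.7]{KM98}. Its exceptional locus over $X$ is again a union of exceptional divisors, and so lies in the reduced boundary. Thus the program can be continued until the log canonical divisor is nef.

\medskip
\noindent\emph{Termination.}
There are at most $r$ divisorial contractions. At each flip, a flipping curve lies in $S$ and meets $A$, so it meets a stratum of codimension two. By Proposition \ref{p-term}, there is no infinite sequence of such flips.\qed

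\end{document}
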